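# Exact boundaries of the incommensurate phases of CsNiF₃ and their closing with temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly for which field directions and interchain couplings the field-polarized phase of CsNiF₃-type chain magnets becomes unstable at a two-sublattice wave vector. The dipole tensor is expressed by elliptic functions, and the resulting criterion is proved over the entire Brillouin zone. The incommensurate windows are never narrower than $15.26^\circ$ and contain no further lock-in steps. The critical field has no kink at their edges. In chain mean-field theory the finite-temperature problem reduces to the zero-temperature one, and the windows close below the Néel temperature.

---

In the hexagonal compounds ABX₃ the magnetic ions form strongly coupled chains on a triangular lattice [1]. The exchange between the chains is weak and frustrated, so that dipolar forces can decide the three-dimensional order and even make it incommensurate [2]. In CsNiF₃, which has ferromagnetic easy-plane chains and orders at $T_N=2.7$ K, the two interchain interactions are of similar size [3].

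Pich and Schwabl [4] evaluated the spin-wave instability of the polarized (paramagnetic) phase numerically. They found that two-sublattice and incommensurate soft modes alternate as the field rotates in the plane, with incommensurate windows about $15.6^\circ$ wide. They later computed the critical angle for other couplings from the Hessian at the two-sublattice wave vector, using Ewald sums, and noted that the commensurate sectors of CsNiF₃ are close to the widest possible [5]. This local test does not exclude an earlier instability at a distant wave vector, nor further lock-in inside the windows. Both studies concern $T=0$.

Here we obtain the boundary in closed form and prove that the local test is globally valid for every coupling and direction. We then show that there are no other steps, and continue the boundary to finite temperature.

We use the Hamiltonian of Ref. [4],

$$
H=-2J\sum_i{\bf S}_i{\bf S}_{i+1}+A\sum_l(S_l^z)^2-\sum_{ll'\alpha\beta}\big(J'_{ll'}\delta^{\alpha\beta}+A^{\alpha\beta}_{ll'}\big)S_l^\alpha S_{l'}^\beta-g_L\mu_B{\bf H}_0\sum_l{\bf S}_l ,
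\tag{1}
$$

with nearest-neighbor interchain exchange $J'$ and dipole tensor $A^{\alpha\beta}_{ll'}$. As there, $J$ and $A$ are taken to be large, so that only in-plane modes with $q_z=0$ can become soft. Let $D=(g_L\mu_B)^2/a^2c$ and $\kappa=-J'/D$. For CsNiF₃, $a=6.2$ Å, $c=2.6$ Å and $g_L=2.25$, which give $D=0.0316$ K and $\kappa=0.79$ [5]. Lengths are measured in units of $a$.

Poisson summation along a chain turns it into a line dipole. The corrections are of relative order $(2\pi a/c)^2K_0(2\pi a/c)<10^{-4}$, and we drop them. Write the chain positions as complex numbers $R$. Up to a constant, the component of the dipole tensor along the direction at angle $\psi$ to the $x$-axis is then $D\,{\rm Re}(e^{2i\psi}\mathcal E)$, where

$$
\mathcal E({\bf q})=\sum_{R\ne0}\frac{e^{i{\bf q}\cdot{\bf R}}}{R^2}.
\tag{2}
$$

For a field at angle $\varphi=90^\circ+\psi$, the instability condition of Ref. [4] becomes

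$$
g_L\mu_BH_0^c=2SD\,[\,6\kappa-p(1-2N)+h(\psi)\,],
\tag{3}
$$

$$
h(\psi)=\sup_{{\bf q}\ne0}f_\psi({\bf q}),\qquad f_\psi=-\kappa\gamma+{\rm Re}(e^{2i\psi}\mathcal E).
\tag{4}
$$

Here $p=2\pi/\sqrt3$, $\gamma=2\cos q_x+4\cos(q_x/2)\cos(\sqrt3q_y/2)$, and $N$ is the in-plane demagnetization factor of a spheroid. The function $h$ is even and has period $60^\circ$. It therefore suffices to examine one two-sublattice wave vector, ${\bf q}_1=(0,p)$.

The sum (2) also occurs in the theory of vortex lattices, where Tkachenko evaluated it by elliptic functions [6]. Set $z=(q_y-iq_x)/2p$, so that $i{\bf q}\cdot{\bf R}=p(\bar zR-z\bar R)$. With the Weierstrass functions of the triangular lattice,

$$
\mathcal E=\tfrac12\,[\wp(z)-Z^2],\qquad Z=\zeta(z)-p\bar z .
\tag{5}
$$

To see this, note that $Z$ and $\sum_{R\neq0} e^{i{\bf q}\cdot{\bf R}}/R$ are odd and periodic and have the same $\bar z$-derivative, $\pi\delta-p$. They therefore coincide, and $\partial_{\bar z}\mathcal E=pZ$. The right side of Eq. (5) is bounded and has this same derivative. The difference of the two sides is thus a constant, which vanishes by hexagonal symmetry.

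Now $Z=\partial_z\ln\Theta$, where $\Theta\propto|\sigma(z)|^2e^{-p|z|^2}$ is the density of the Abrikosov lattice. Hence $\mathcal E=-\partial_z^2\Theta/2\Theta$. The known Fourier series of $\Theta$ [7] gives $\mathcal E=P/\Theta$, with

$$
\Theta=\sum_R(-s)^{|R|^2}e^{i{\bf q}\cdot{\bf R}},\qquad 
P=-\frac{p^2}2\sum_R\bar R^2(-s)^{|R|^2}e^{i{\bf q}\cdot{\bf R}},
\tag{6}
$$

and $s=e^{-\pi/\sqrt3}=0.1630335$.

The point ${\bf q}_1$ corresponds to $z=1/2$. There $Z=0$ and $\wp=e_1=\Gamma(1/3)^6/(4^{4/3}\pi^2)$ [8], so that $\mathcal E_1\equiv\mathcal E({\bf q}_1)=e_1/2=2.949172$. With $u=z-1/2$ and $\wp''=6\wp^2$ we find

$$
\mathcal E=\mathcal E_1+e_1^2u^2-e_1p|u|^2-\tfrac12p^2\bar u^2+O(u^4).
\tag{7}
$$

Put $r=e_1/p=1.625964$ and

$$
\kappa_+=\frac{r^2+r-\frac12}{2}=1.884861,\quad
\kappa_-=\frac{r^2-r-\frac12}{6}=0.086299,\quad
\lambda=\frac{r^2+\frac12}{\sqrt3}=1.815049 .
\tag{8}
$$

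We define three real functions $X,Y,V$ on the Brillouin zone by

$$
\mathcal E_1-{\rm Re}\,\mathcal E=\kappa_+X-\kappa_-Y,\qquad \gamma+2=Y-X,\qquad {\rm Im}\,\mathcal E=-\lambda V .
$$

Then, identically,

$$
f_\psi({\bf q}_1)-f_\psi({\bf q})=(\kappa_+\cos2\psi-\kappa)X+(\kappa-\kappa_-\cos2\psi)Y-\lambda\sin2\psi\;V .
\tag{9}
$$

Our main result is the following criterion. *The soft mode lies at ${\bf q}_1$ if and only if $\cos2\psi>0$ and*

$$
4(\kappa_+\cos2\psi-\kappa)(\kappa-\kappa_-\cos2\psi)\ \ge\ \lambda^2\sin^22\psi .
\tag{10}
$$

*In that case no other wave vector is soft.*

For ${\bf q}={\bf q}_1+{\bf k}$, Eq. (7) gives $(X,Y,V)=(k_x^2,\,3k_y^2,\,\sqrt3k_xk_y)/2+O(k^4)$. The criterion says that the resulting quadratic form in Eq. (9) is positive semidefinite, so it is necessary. Sufficiency and uniqueness follow at once from the inequalities

$$
X>0,\qquad XY>V^2\qquad\text{for all }{\bf q}\ne0,\ {\bf q}_1 ,
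\tag{11}
$$

which contain neither $\kappa$ nor $\psi$. We now prove them.

Take $|k_x|\le\pi$, and set $C=\cos(k_x/2)\in[0,1]$ and $B=\cos(\sqrt3k_y/2)$. We abbreviate

$$
\xi=1-C,\qquad \eta=1-B,\qquad w=C\eta ,
$$

$$
x=2(1-C^2),\qquad y=4w+2\xi^2,\qquad v=2\sin\frac{k_x}2\sin\frac{\sqrt3k_y}2 .
$$

Then $\eta\le w+2\xi$, $v^2=2x\eta(2-\eta)$ and $\gamma+2=y-x$. The last relation shows that $X=x+\tau$ and $Y=y+\tau$, with one function $\tau=O(k^4)$.

For $R=(m+i\sqrt3n)/2$ let $g_R=(-1)^{|R|^2+n}s^{|R|^2}$. In terms of Chebyshev polynomials, Eq. (6) reads

$$
\Theta=\sum g_RT_{|m|}(C)T_{|n|}(B),\qquad 
{\rm Re}\,P=-\frac{p^2}2\sum g_R\,{\rm Re}(R^2)\,T_{|m|}(C)T_{|n|}(B),
$$

$$
{\rm Im}\,P=-\frac{\sqrt3p^2}{2}\,vG,\qquad G=\frac14\sum g_R|mn|\,U_{|m|-1}(C)U_{|n|-1}(B).
$$

The terms with $|R|^2\le4$ are

$$
\begin{aligned}
\Theta&\simeq1.338973-0.669090C^2+0.011304C^4+CB(0.600133+0.069335C^2)\\
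&\qquad-B^2(0.022986-0.011304C^2),\\
{\rm Re}\,P&\simeq-1.974359+4.514000C^2-0.297506C^4+CB(2.658665-0.684306C^2)\\
&\qquad-B^2(0.416530-0.148753C^2),\\
G&\simeq s+3s^3(4C^2-1)+16s^4CB .
\end{aligned}
\tag{12}
$$

To bound the remainders we use $|T_m|\le1$, $|T_m'|\le m^2$, $|T_m''|\le m^4/3$ and $U_{m-1}=T_m'/m$. On each shell of the lattice,

$$
\langle m^2\rangle=3\langle n^2\rangle=2|R|^2,\qquad \langle m^4\rangle=6|R|^4,\qquad \langle n^4\rangle=\langle m^2n^2\rangle=\tfrac23|R|^4 ,
$$

and $m^2n^2\le\frac43|R|^4$. The sums $\sum_{|R|^2\ge7}|R|^{2j}s^{|R|^2}$ for $j=0,1,2,3$ are below $4\times10^{-5}$, $2.7\times10^{-4}$, $0.0019$ and $0.013$. The remainders and their derivatives therefore obey these uniform bounds:

| | value | $\partial_C$ | $\partial_B$ | $\partial_C^2$ | $\partial_C\partial_B$ | $\partial_B^2$ |
|---|---|---|---|---|---|---|
| $\Theta$ | 0.00004 | 0.00054 | 0.00018 | 0.0038 | 0.0013 | 0.00043 |
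| ${\rm Re}\,P$ | | | | 0.172 | 0.058 | |
| $G$ | 0.00032 | 0.003 | 0.001 | | | |

Let $\Theta_1=1.33899$ and $G_1<0.214$ be the values at ${\bf q}_1$, and put $\theta=\Theta/\Theta_1$ and $\nu=G/G_1$. Then $V=v\nu/\theta$. With $\vartheta=\xi(2C-\xi)/20$ we establish three estimates:

$$
\text{(a)}\ \ 0<\nu\le\frac{3+C^2}4,\qquad
\text{(b)}\ \ \theta\ge1-\frac w2+\vartheta,\qquad
\text{(c)}\ \ \theta\tau\ge x\Big(\frac w2-\vartheta\Big).
\tag{13}
$$

(a) Equation (12) and the table give $G>0$ and

$$
G_1-G\ge12s^3(1-C^2)+16s^4(\xi+w)-0.003\xi-0.001\eta\ge0.055(1-C^2).
$$

Division by $G_1$ proves (a).

(b) On the line $C=1$, $\Theta$ is concave in $B$. It vanishes at $B=-1$, which is the point ${\bf q}=0$. Hence $\Theta(1,B)\ge\Theta_1(1-\eta/2)$. Including the remainder, we also have

$$
\frac{\Theta(C,B)-\Theta(1,B)}{\xi}-\frac{\Theta_1\eta}2\ \ge\ (1+C)(0.646-0.07C-0.012C^2)-0.671 .
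$$

The right side is concave in $C$. It is therefore at least $0.45C-0.025\xi$, which exceeds $\Theta_1(2C-\xi)/20$. Adding the two bounds gives (b).

(c) On the line $C=1$ we sum Eq. (2) row by row and obtain

$$
\mathcal E=\frac{\pi^2}3-8\pi^2\sum_{n\ge1}\frac{s^{3n}\,T_n(B)}{[1-(-s^3)^n]^2}.
$$

In the second derivative the term $n=2$ outweighs all the others, so $\mathcal E$ is strictly concave in $B$. Thus $\tau(1,B)$ is strictly convex. It has a double zero at $B=1$, and so $\tau(1,B)>0$ for $B<1$.

For general $C$ let $\Delta=\kappa_+-\kappa_-$ and $W=\Delta\Theta\tau=\Theta L-{\rm Re}\,P$, where

$$
L=\mathcal E_1-\kappa_+x+\kappa_-y=-0.647952+3.942320C^2-0.345196CB .
$$

Write $W=(1-C^2)\Omega+\rho$, with

$$
\Omega=1.1+2.3C^2-0.04C^4-CB(3.5+0.27C^2)+B^2(0.43-0.02C^2).
$$

Multiplying out Eq. (12) gives, to the nearest integer in each coefficient,

$$
\begin{aligned}
10^4\rho\simeq{}&68-18C^2-76C^4+46C^6-CB(97-63C^2+6C^4)\\
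&+B^2(14-39C^2+6C^4)+CB^3(79-39C^2).
\end{aligned}
$$

We sum absolute values, allowing for rounding. This polynomial contributes less than $0.33$ to $|\rho_{CC}|$ and less than $0.113$ to $|\rho_{CB}|$. By the table, the remainders add less than $0.20$ and $0.065$. Hence $|\rho_{CC}|\le0.54$ and $|\rho_{CB}|\le0.18$.

Moreover $\rho_C(1,1)=0$ exactly, because $W=O(k^4)$ and $\Omega(1,1)=0$. Since $\rho(1,B)=W(1,B)\ge0$, Taylor's theorem yields

$$
\rho\ge-\xi(0.18\eta+0.27\xi)\ge-\xi(0.18w+0.63\xi).
$$

Inserting $B^2\ge2CB-C^2$ into $\Omega$ gives $\Omega\ge2.64w-0.09\xi+0.82\xi^2+0.37\xi^3$. With $2\Delta\Theta_1=4.8165$ it follows that

$$
\begin{aligned}
(1+C)\Big[\Omega-2\Delta\Theta_1\Big(\frac w2-\vartheta\Big)\Big]&\ge0.23w+\xi(2-\xi)(0.39+0.09\xi+0.37\xi^2)\\
&\ge0.23w+0.74\xi .
\end{aligned}
$$

Multiplied by $\xi$, this outweighs the bound on $\rho$, and (c) is proved.

We now combine the estimates. From (b) and (c), $\theta X\ge x$ and

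$$
\theta Y\ge2w(2-w)+2\xi^2+2C\xi w+4\vartheta(w-C\xi)\ge2C\eta(2-\eta)+1.6\,\xi^2 .
$$

The last step uses $-\xi^2/20\le\vartheta\le\xi/10$ and $0\le w\le2$. From (a), $\nu^2\le C+\frac34\xi^2$. Since $\eta(2-\eta)\le1$, we arrive at

$$
\theta^2(XY-V^2)\ge x\big[1.6\,\xi^2-2(\nu^2-C)\eta(2-\eta)\big]\ge\frac{x\xi^2}{10}.
\tag{14}
$$

This proves Eq. (11) for $C<1$. For $C=1$ we have $V=0$ and $Y\ge X=\tau>0$. The criterion (10) is thereby established. It has the following consequences.

(i) *Commensurate sectors.* Equation (10) has solutions only for $\kappa_-\le\kappa\le\kappa_+$. They form the sector $|\psi|\le\psi_c$, where

$$
\cos2\psi_c=\frac{\sqrt{\bar\kappa^2\kappa^2+r^2(4\kappa^2+\lambda^2)}-\bar\kappa\kappa}{r^2},\qquad \bar\kappa=2(\kappa_++\kappa_-).
\tag{15}
$$

In this sector $h=2\kappa+\mathcal E_1\cos2\psi$. For CsNiF₃ we get $\psi_c=22.24^\circ$, that is, $\varphi_c=30^\circ-\psi_c=7.76^\circ$. For a sphere at $\psi=0$ the critical field is $337$ mT. The numerical values of Ref. [4] are $7.8^\circ$ and $340$ mT.

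The left side of Eq. (10) never exceeds $\Delta^2\cos^22\psi$. The incommensurate windows, of width $60^\circ-2\psi_c$, therefore satisfy

$$
\Delta\varphi_{ic}\ge60^\circ-\arctan(\Delta/\lambda)=15.26^\circ
\tag{16}
$$

for every exchange coupling. Equality holds at $\kappa=0.700$.

(ii) *Absence of other steps.* Near ${\bf q}=0$, Eq. (5) gives $\mathcal E=p\bar z/z-p^2\bar z^2/2+O(z^4)$. The upper limit of $f_\psi$ there is $p-6\kappa$, which the uniform mode does not exceed. Along the field direction,

$$
f_\psi=p-6\kappa+\Big(\frac{3\kappa}2-\frac18\Big)q^2+O(q^4).
$$

For $\kappa>1/12$ the supremum is thus attained at a nonzero wave vector.

This vector cannot be a zone corner. There $\nabla\gamma=0$ and $Z=0$ but $\wp'\ne0$, so $\nabla f_\psi\ne0$. This is the linear dipolar term noted by Shiba [2]. The only remaining critical points of $\gamma$ are the two-sublattice vectors. Outside the sectors (10), a soft wave vector therefore satisfies

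$$
\cos2\psi\,\nabla{\rm Re}\,\mathcal E-\sin2\psi\,\nabla{\rm Im}\,\mathcal E=\kappa\nabla\gamma\ne0 .
$$

For fixed ${\bf q}$ this equation has at most two solutions $2\psi$ modulo $360^\circ$. No wave vector can stay soft over an interval of directions. Since commensurate vectors are countable, the soft mode is incommensurate for all but countably many directions in the windows. For $\kappa>\kappa_+$, and in the narrow range $1/12<\kappa<\kappa_-$, the windows fill the whole circle. A similar narrow range is known for antiferromagnetic chains in zero field [9].

(iii) *Edges of the windows.* Let $\kappa_-<\kappa<\kappa_+$. At $\psi_c$ the quadratic part of Eq. (9) has one null direction, and $k_x\ne0$ along it. By Eq. (14), expression (9) is bounded below there by a positive multiple of $(XY-V^2)/(X+Y)$, and hence of $k^4$. The quartic coefficient is thus strictly positive.

Furthermore, $f_\psi$ is even in ${\bf k}$, its maximum at $\psi_c$ is unique, and the soft eigenvalue crosses zero linearly in $\psi$. Just inside the window we therefore have

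$$
|{\bf q}-{\bf q}_1|\propto(\psi-\psi_c)^{1/2},\qquad h-2\kappa-\mathcal E_1\cos2\psi\propto(\psi-\psi_c)^2 .
\tag{17}
$$

The edge is a Lifshitz point. The kink in $H_0^c(\varphi)$ reported in Refs. [4,5] is a jump of the curvature only.

We turn to finite temperatures and treat the interchain coupling in mean-field theory [10]; see also Ref. [11] for CsNiF₃. A single chain, classical or quantum, is isotropic in the plane. In the polarized phase it responds with susceptibilities $\chi_\parallel$ along the field and $\chi_\perp$ across it, which we measure in units of $1/2D$. Set $\Lambda=(\chi_\parallel^{-1}-\chi_\perp^{-1})/2$, assumed positive. It vanishes at $T_N$ and is infinite for classical spins at $T=0$.

A mode polarized at angle $\psi'$ has stiffness $\chi_\perp^{-1}+2\Lambda\sin^2(\psi'-\psi)-f_{\psi'}({\bf q})$. The instability therefore occurs at

$$
\chi_\perp^{-1}=\max_{\psi'}\big[h(\psi')-2\Lambda\sin^2(\psi'-\psi)\big].
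\tag{18}
$$

The soft wave vector is thus the zero-temperature one for a different angle $\psi'$. By symmetry we may take $\psi$ and $\psi'$ in $[0,30^\circ]$.

On the commensurate branch the maximum lies at $\mathcal E_1\sin2\psi'=\Lambda\sin2(\psi-\psi')$, and Eq. (10) requires $\psi'\le\psi_c$. A two-sublattice soft mode is consequently impossible if $\Lambda\sin2(\psi-\psi_c)>\mathcal E_1\sin2\psi_c$. This means $|\varphi|<\varphi_c(\Lambda)$, with

$$
\varphi_c(\Lambda)=30^\circ-\psi_c-\frac12\arcsin\frac{\mathcal E_1\sin2\psi_c}{\Lambda}.
\tag{19}
$$

For sufficiently large $\Lambda$ this is the exact boundary. Indeed, by Eq. (17), moving $\psi'$ into the window gains at most a constant times $(\psi'-\psi_c)^2$ over the commensurate branch. If the maximum of that branch lies at or below $\psi_c$, the same move costs at least $2\Lambda\sin^2(\psi'-\psi_c)$. For CsNiF₃, Eq. (19) shows that the windows are open whenever $\Lambda>7.72$.

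The global criterion also shows that they close. The supremum of $-\kappa\gamma+{\rm Re}(\alpha\mathcal E)$ is convex and homogeneous of degree one in $(\kappa,\alpha)$. In the window, $e^{2i\psi'}$ is a nonnegative combination of $e^{2i\psi_c}$ and $e^{i(120^\circ-2\psi_c)}$, with total weight

$$
l=\frac{\cos(60^\circ-2\psi')}{\cos(60^\circ-2\psi_c)}\in[1,1.04].
$$

At the angle $\psi_c$ of CsNiF₃, Eq. (10) holds for all couplings between $0.62$ and $0.79$, which include $\kappa/l$. Hence

$$
h(\psi')\le2\kappa+l\,\mathcal E_1\cos2\psi_c=2\kappa+\mathcal E_2\cos(60^\circ-2\psi'),\qquad\mathcal E_2=2.184 .
$$

The window thus contributes at most $2\kappa-\Lambda+|\mathcal E_2e^{i\pi/3}+\Lambda e^{2i\psi}|$ to Eq. (18), whereas ${\bf q}_1$ gives $2\kappa-\Lambda+|\mathcal E_1+\Lambda e^{2i\psi}|$. The latter is larger if $\Lambda\sin2(\psi-\psi_c)<0.74$. For $\Lambda<2.76$ the soft mode is therefore commensurate in every direction. We have not excluded a jump of the wave vector at intermediate $\Lambda$.

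On the commensurate branch at $\varphi=0$, the two thresholds correspond to $\chi_\perp^{-1}=3.40$ and $3.76$, or $\chi_\perp/\chi_\parallel=5.5$ and $2.5$. At $T_N$, $\chi_\perp^{-1}=2\kappa+\mathcal E_1=4.53$.

For an estimate of the temperatures we take a classical planar chain in the continuum limit [12]. Its magnetization is $M=-d\varepsilon/db$, where $\varepsilon(b)$ is the lowest eigenvalue of the Mathieu operator $-\partial_\phi^2-b\cos\phi$ and $b\propto H_{\rm eff}/T^2$. Then $\chi_\perp/\chi_\parallel=M/(bM')$ and $(T/T_N)^2=M/(4.53\,b\chi_\perp)$. The thresholds lie at $(b,M)\approx(2.1,0.75)$ and $(1.0,0.61)$. The windows should thus be open below about $0.5\,T_N$ and closed above about $0.7\,T_N$. This estimate neglects quantum and out-of-plane fluctuations.

Finally, the instability line can be preempted by a first-order transition. Consider, at $T=0$, a plate normal to the chains ($N=0$). Take a two-sublattice state [5] with staggered amplitude $\epsilon$ and net moment turned by $\delta$ from the field. Its energy per spin relative to the polarized state, in units of $DS^2$, is

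$$
-\epsilon^2\,[8\kappa-p+\mathcal E_1\cos2(\psi+\delta)]+2\mu\big[1-\sqrt{1-\epsilon^2}\cos\delta\big],
$$

where $\mu=g_L\mu_BH_0/2SD$. At the critical value $\mu=8\kappa-p+\mathcal E_1\cos2\psi$, minimization over $\delta$ leaves, to leading order, $\epsilon^4(\mu^2-4\mathcal E_1^2\sin^22\psi)/4\mu$. The polarized state is therefore preempted if $0<\mu<2\mathcal E_1|\sin2\psi|$. At $\psi_c$ this happens already for $\kappa=0.70$, where $\mu=4.07<4.15$. For CsNiF₃ the quartic term stays positive, since $4.80>4.13$. We have not determined the ground state far below the line.

In summary, the two-sublattice part of the instability line is given exactly by Eq. (10), for all interchain couplings and field directions. The six commensurate sectors are the only steps. They end in Lifshitz points and are always separated by at least $15.26^\circ$. In chain mean-field theory the incommensurate windows shrink on heating and are absent near $T_N$. Neutron experiments searching for them in CsNiF₃ should therefore be carried out below about $1.4$ K.
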